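\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}

\title{On the Complexity and Universality of Wilson Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the Krohn-Rhodes complexity of the Wilson monoid for a class of pairwise balanced designs that includes all those whose blocks of size greater than 2 are disjoint. Margolis, Rhodes and Silva had treated the case of one such block. We then prove that every finite monoid is the monoid of nonconstant Wilson endomorphisms of a finite $2$-$(v,k,1)$ design if and only if $k$ or $k-1$ is a prime power. In particular, the Wilson monoid of a Steiner triple system need not be regular, and its complexity and reverse complexity can be arbitrarily far apart.
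\end{abstract}

\section{Introduction}

Our aim is to find out how complicated the Wilson monoid $W(X)$ of a pairwise balanced design ($PBD$) $X$ can be, and how the answer depends on the blocks of $X$. This monoid consists of the morphisms from $X$ to itself in the sense of Wilson \cite{Wilson}. Its algebraic study was begun by Margolis, Rhodes and Silva \cite{MRS}. The main theorem of their last section concerns the design $M(l,d)$, which has one block of size $l\geq 3$, a further $d\geq 1$ points, and otherwise only blocks of size 2. It states that the complexity and the reverse complexity of $W(M(l,d))$ both equal $d$. They also ask whether a Steiner triple system can have a Wilson monoid that is not regular. Complexity is now known to be computable \cite{MRSch}, and the analogous monoids of graphs have been studied in \cite{MR}, but we know of no further progress on these questions for $PBDs$.

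We first extend the theorem on $M(l,d)$. Let $X$ be a direct sum of $n$ designs, each of which is a point or has a small Wilson monoid and no blocks of size 2. Theorem \ref{sums} shows that the complexity and reverse complexity of $W(X)$ are both $n-1$, unless all the summands are isomorphic and have a nontrivial automorphism, in which case both are $n$. The design $M(l,d)$ is the sum of one block and $d$ points.

One would like such a formula for every $PBD$. We show that this would amount to a formula for every finite monoid, and that the equality of the two complexities fails in general. Let $I(X)$ be the ideal of partial constant maps in $W(X)$. Our main result, Theorem \ref{main}, is the following dichotomy for a block size $k\geq 3$. If $k$ or $k-1$ is a prime power, then every finite monoid is isomorphic to $W(X)\setminus I(X)$ for some finite $2$-$(v,k,1)$ design $X$. For every other $k$, such as $15$, $21$ or $22$, the opposite of the full transformation monoid on four points embeds in no such $W(X)$. The case $k=3$ answers the question on regularity.

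The corresponding problem for groups has a long history. Mendelsohn \cite{Men} showed that every finite group is the automorphism group of a finite Steiner triple system, and Doyen and Kantor \cite{DK} obtained all large admissible orders. Babai \cite{Babai} recorded the analogue of Mendelsohn's theorem when $k$ or $k-1$ is a prime power and conjectured it for all $k$. See Kantor \cite{Kantor} for partial results. Theorem \ref{main} extends the known range from groups to monoids, and shows that for monoids this range is exact. Pigozzi and Sichler \cite{PS} represented monoids by total endomorphisms of Steiner triple systems, with infinite systems allowed. We know of no earlier finite version.

Several of our tools are borrowed. The algebras that coordinatize designs come from Ganter and Werner \cite{GW} and Quackenbush \cite{Quack}. Sharply 2-transitive groups arise in \cite{GW} from a whole variety of algebras, whereas here we extract one from a single design. We also use Wilson's method of inflating a design by transversal designs \cite{Wilson}, the device of placing designs on the lines of an affine space as in \cite{Kantor}, and the representation of monoids by graphs due to Hedrl\'{\i}n and Pultr \cite{HP}.

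\section{Wilson Morphisms and Krohn-Rhodes Complexity}

All structures are finite, and maps are composed from right to left. A $PBD$ is a nonempty set of points with a family of blocks, each of size at least 2, such that distinct points $x,y$ lie in exactly one block $\ol{xy}$. We allow a single point and a single block. For $k\geq 3$, a {\em $k$-design} is a $PBD$ that has at least one block and whose blocks all have size $k$. A {\em subsystem} is a set of points containing $\ol{xy}$ whenever it contains distinct points $x,y$.

We write $f(x)=\bot$ when the partial map $f$ is undefined at $x$, and we put $f(\bot)=\bot$. The symbol $\bot$ does not count as a value of $f$. We call $f$ {\em constant} if it has at most one value, and {\em injective} if it is everywhere defined and one-to-one. Put
$$f^{-w}(F)=\{x\mid f(x)\in F\cup\{\bot\}\},\qquad Z(f)=f^{-w}(\emptyset).$$
A partial map $f:X\to Y$ between $PBDs$ is a {\em morphism} if $f^{-w}(F)$ is a subsystem for every subsystem $F$ of $Y$. The morphisms from $X$ to itself form the {\em Wilson monoid} $W(X)$. The constant ones form an ideal $I(X)$, whose subgroups are trivial. The monoid $W(X)$ is {\em small} if each of its elements is constant or an automorphism.

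We use the following criterion throughout. It is \cite[Proposition 7.1]{Wilson}; see also \cite[Section 6]{MRS}.

\begin{proposition}\label{crit}
A partial map $f$ between $PBDs$ is a morphism if and only if, for each block $B$, either $f$ is injective on $B$ and maps it into a block, or $f$ is constant on $B$ and is undefined at no point, one point or all points of $B$.
\end{proposition}

A morphism of $k$-designs that has two values on a block therefore maps it bijectively onto a block. Hence it maps subsystems onto subsystems, and if it is injective then it is an isomorphism onto its image. A morphism that is constant on a generating set is constant.

\begin{lemma}\label{basic}
Let $X$ be a $k$-design with $v$ points.
\begin{itemize}
\item[(i)] A proper subsystem $N$ has at most $(v-1)/(k-1)$ points, and exactly this many if it meets every block. The complement of $N$ generates $X$.
\item[(ii)] If $f$ is a nonconstant morphism from $X$ to a $k$-design, then its nonempty fibres $f^{-1}(y)$ have a common size $d$, and $d\geq 2$ unless $f$ is injective.
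\end{itemize}
\end{lemma}

\begin{proof}
(i) A point outside $N$ lies on $(v-1)/(k-1)$ blocks. Each of them has at most one point in $N$, and so at least two points outside $N$.

(ii) Given distinct values $y,y'$, choose a point whose value is a third point of $\ol{yy'}$. The blocks through it give a bijection between $f^{-1}(y)$ and $f^{-1}(y')$. If $Z(f)\neq\emptyset$, a block joining $Z(f)$ to its complement has $k-1$ points in one fibre.
\end{proof}

\begin{lemma}\label{agree}
Let $f,p:X\to Y$ be morphisms of $k$-designs and let $x\in X$. Suppose that $p$ has distinct values at points $z_1,z_2\neq x$, and that $f=p$ on $\ol{xz_i}\setminus\{x\}$ for $i=1,2$. Then $f(x)=p(x)$. In particular, if $f=p$ outside a subsystem $N$, and $p$ has two values outside $N$, then $f=p$.
\end{lemma}

\begin{proof}
If $p(x)\neq\bot$, then $p(x)\neq p(z_i)$ for some $i$. Both maps then send $\ol{xz_i}$ bijectively onto the same block, so they agree at $x$. If $p(x)=\bot$, then $f$ has the value $p(z_i)$ at $k-1\geq 2$ points of $\ol{xz_i}$. Thus $f(x)\in\{p(z_i),\bot\}$ for both $i$, and $f(x)=\bot$. For the last assertion, a block joining $x\in N$ to a point outside $N$ meets $N$ only in $x$.
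\end{proof}

The {\em complexity} $Sc$ of a semigroup $S$ is the least number of groups in an iterated wreath product of groups and aperiodic semigroups that $S$ divides. The {\em reverse complexity} is $Sc^*=S^{\op}c$. We need the following standard results, for which see \cite[Chapter 4]{RS}.

\begin{theorem}\label{facts}
The following statements hold for $c$, and also for $c^*$.
\begin{itemize}
\item[(i)] If $S$ divides $T$ then $Sc\leq Tc$. Also $(S\times T)c=\max\{Sc,Tc\}$.
\item[(ii)] {\rm (Fundamental Lemma \cite{Rhodes})} If a homomorphism $S\to T$ is one-to-one on each subgroup of $S$, then $Sc\leq Tc$.
\item[(iii)] {\rm (Depth bound)} $Sc$ is at most the largest number of terms in a chain of $\mathcal J$-classes that contain nontrivial groups.
\item[(iv)] {\rm (Rhodes and Tilson \cite{RT})} If a monoid $S$ is generated by a nontrivial group of units and one idempotent, then its idempotent generated subsemigroup has complexity less than $Sc$.
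\end{itemize}
\end{theorem}

Let $\T_n$ be the full transformation monoid on $\{1,\ldots,n\}$. For a group $G$, we view $G\wr\T_n$ as the endomorphism monoid of a free $G$-set with $n$ orbits, and $G\wr\PT_n$ as the monoid of its partial endomorphisms with $G$-invariant domain. The next lemma is a standard application of the theorem.

\begin{lemma}\label{wreath}
The complexity and the reverse complexity of $G\wr\T_n$ and of $G\wr\PT_n$ all equal $n$ if $G$ is nontrivial, and $n-1$ if $G$ is trivial.
\end{lemma}

\begin{proof}
The $\mathcal J$-class of an element of $G\wr\PT_n$ is determined by the number $j$ of orbits in its image, and has maximal subgroup $G\wr\mathrm{Sym}(j)$. The depth bound gives the upper bound. The lower bound for $G\wr\T_n$ is clear when $n=1$. For $n\geq 2$, this monoid is generated by its units and an idempotent $e$ of rank $n-1$. Its nonunits are products of idempotents \cite{FL}, and they include $e(G\wr\T_n)e\cong G\wr\T_{n-1}$. Now use Theorem \ref{facts}(iv) and induction.
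\end{proof}

\section{Wilson Monoids of Direct Sums}

The {\em direct sum} $X_1\oplus\cdots\oplus X_n$ of $PBDs$ is their disjoint union, with a new block of size 2 for each pair of points from different summands. Call a $PBD$ {\em elementary} if it has no blocks of size 2 and its Wilson monoid is small. A point is elementary, and so is a single block of size at least 3. So is every Steiner triple system on more than 9 points whose proper subsystems have at most three points \cite[Section 8]{MRS}.

For the rest of this section, $X=X_1\oplus\cdots\oplus X_n$ with each $X_i$ elementary. Blocks of size 2 impose no condition in Proposition \ref{crit}, and a longer block cannot map injectively into one of them. Thus a partial map on $X$ lies in $W(X)$ if and only if its restriction to each summand is a morphism into some summand.

Let $\tau$ be an isomorphism type of summands with more than one point. Let $n_\tau$ be the number of summands of this type and $G_\tau$ their automorphism group. For $f\in W(X)$, let $\eta_\tau(f)$ be the restriction of $f$ to those summands of type $\tau$ that it maps isomorphically onto summands of type $\tau$. We may regard $\eta_\tau(f)$ as an element of $G_\tau\wr\PT_{n_\tau}$.

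\begin{lemma}
The map $\eta_\tau$ is a homomorphism.
\end{lemma}

\begin{proof}
Suppose that $gf$ maps a summand $X_i$ of type $\tau$ isomorphically onto $X_l$, with inverse $h$. Let $f(X_i)\subseteq X_j$. Then $g(X_j)\subseteq X_l$, and the restriction of $fhg$ to $X_j$ is an idempotent of $W(X_j)$ with $|X_i|\geq 2$ values. Since $W(X_j)$ is small, this idempotent is the identity. Hence $f:X_i\to X_j$ and $g:X_j\to X_l$ are isomorphisms. Conversely, a composite of isomorphisms is an isomorphism.
\end{proof}

\begin{theorem}\label{sums}
Let $X$ be a direct sum of $n\geq 1$ elementary $PBDs$. If all the summands are isomorphic and have a nontrivial automorphism, then $W(X)c=W(X)c^*=n$. Otherwise $W(X)c=W(X)c^*=n-1$.
\end{theorem}

\begin{proof}
Choose a point $o_i$ in each $X_i$. For $\varphi\in\T_n$, send all of $X_i$ to $o_{\varphi(i)}$. This embeds $\T_n$ in $W(X)$. If all the summands are isomorphic, with automorphism group $G$, then the maps that take each summand isomorphically onto a summand form a copy of $G\wr\T_n$. Lemma \ref{wreath} gives the lower bounds.

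For the upper bounds, consider the monoid
$$R=\{(f,\varphi)\in W(X)\times\T_n\mid f(X_i)\subseteq X_{\varphi(i)}\text{ for all }i\},$$
which projects onto $W(X)$. We claim that the homomorphism
$$R\to\T_n\times\prod_\tau (G_\tau\wr\PT_{n_\tau}),\qquad (f,\varphi)\mapsto(\varphi,(\eta_\tau(f))_\tau),$$
is one-to-one on subgroups. Let $(f,\varphi)$ belong to a subgroup with identity $(e,\varepsilon)$, and suppose that these two elements have the same image. Then $\varphi=\varepsilon$, $f=fe$, and $f$ permutes $\mathrm{Im}(e)$.

Let $x\in\mathrm{Im}(e)\cap X_i$. As $e(x)=x$, we have $\varepsilon(i)=i$, so both $e$ and $f$ restrict to elements of $W(X_i)$. If $e$ is constant on $X_i$, then $\mathrm{Im}(e)\cap X_i=\{x\}$ and so $f(x)=x$. Otherwise $e$ is the identity on $X_i$. Since $\eta_\tau(f)=\eta_\tau(e)$ for the type $\tau$ of $X_i$, we again have $f(x)=x$. Therefore $f=fe=e$, proving the claim.

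By Theorem \ref{facts} and Lemma \ref{wreath}, both complexities of $W(X)$ are at most $n$. They are at most $n-1$ unless some $\tau$ has $n_\tau=n$ and $G_\tau\neq 1$.
\end{proof}

\begin{corollary}\label{disjoint}
Suppose that a $PBD$ has exactly $a$ blocks of size greater than 2, that these are pairwise disjoint, and that $d$ points lie on none of them. The complexity and the reverse complexity of its Wilson monoid equal $a+d-1$, unless $d=0$ and the $a$ blocks have the same size, in which case they equal $a$.
\end{corollary}

The case $a=1$, $d\geq 1$ is the theorem of \cite{MRS}.

\section{Transformation Monoids and Sharply 2-Transitive Groups}

In this section we show that an action of $\T_3^{\op}$ on a $k$-design by nonconstant morphisms restricts the value of $k$. The first lemma takes the place of the permutability of congruences of a quasigroup.

\begin{lemma}\label{rect}
Let $e,f$ be morphisms from a $k$-design $X$ to $k$-designs, and let $a,a',c,c'\neq\bot$. If $(a,c)$, $(a,c')$ and $(a',c')$ occur among the pairs $(e(x),f(x))$, then so does $(a',c)$.
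\end{lemma}

\begin{proof}
We may assume that $a\neq a'$ and $c\neq c'$. Let $x,y,z$ give the three pairs, in that order, and let $u$ be a third point of $\ol{xz}$. Then $e(u)\in\ol{aa'}\setminus\{a,a'\}$ and $f(u)\in\ol{cc'}\setminus\{c,c'\}$. So $e$ and $f$ map $\ol{yu}$ bijectively onto $\ol{aa'}$ and $\ol{cc'}$.

Take $z'\in\ol{yu}$ with $e(z')=a'$. As $z'\neq y$, we have $f(z')\neq c'$. Hence $f$ maps $\ol{zz'}$ onto $\ol{cc'}$, while $e$ has only the value $a'$ there. Thus $(a',c)$ or $(\bot,c)$ occurs. Similarly, if $x'\in\ol{yu}$ has $f(x')=c$, then $(a',c)$ or $(a',\bot)$ occurs on $\ol{xx'}$. Finally, if $(\bot,c)$ and $(a',\bot)$ occur at two points, then $(a',c)$ occurs at any third point of their block.
\end{proof}

Until the end of the section, $X$ is a $k$-design with $k\geq 6$, and $\T_3^{\op}$ is embedded as a semigroup in $W(X)\setminus I(X)$. Write $x_{ijl}$ for the image of $x$ under the morphism corresponding to $1\mapsto i$, $2\mapsto j$, $3\mapsto l$. Subscripts then behave as if $x$ were a triple:
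$$(x_{i_1i_2i_3})_{j_1j_2j_3}=x_{i_{j_1}i_{j_2}i_{j_3}}.$$
Abbreviate $x_{iii}$ to $x_i$ and $x_{ijj}$ to $x_{ij}$. Let $A$ and $P$ be the images of $x\mapsto x_1$ and $x\mapsto x_{12}$. They are subsystems, $A\subseteq P$, and $|A|\geq 2$. The points of $A$ are fixed by all of these morphisms, and $p_{12}=p_{13}=p$ for $p\in P$. Call $(p_1,p_2)$ the {\em type} of $p\in P$.

\begin{lemma}\label{glue}
Let $p,p'\in P$. If $p_1=p'_1\neq\bot$, then some $x$ has $x_{12}=p$ and $x_{13}=p'$. If $p_2=p'_1\neq\bot$, then some $x$ has $x_{12}=p$ and $x_{23}=p'$.
\end{lemma}

\begin{proof}
For the first statement let $a=p_1$. At the points $p_{121}$, $a$ and $p'_{112}$, the pair $(x_{12},x_{13})$ equals $(p,a)$, $(a,a)$ and $(a,p')$. Apply Lemma \ref{rect}. For the second, choose $t$ with $t_{12}=p_{21}$ and $t_{13}=p'$, and put $x=t_{213}$.
\end{proof}

It follows that the types lying in $A\times A$ form an equivalence relation on $A$. This relation is not equality. Indeed, some $x$ has $x_1\neq x_2$. If, say, $x_2=\bot$, join $x$ to a point $c\in A\setminus\{x_1\}$. A third point $z$ of this block has $z_2=c$ and $z_1\notin\{c,\bot\}$.

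Fix $p\in P$ of type $(a,a')\in A\times A$ with $a\neq a'$. Put $B=\ol{aa'}$ and $L=\ol{ap}\subseteq P$. The map $z\mapsto z_2$ is a bijection from $L$ to $B$, and $z_1=a$ for all but at most one $z\in L$. Let
$$B^0=\{z_2\mid z\in L,\ z_1=a\},$$
so that $|B^0|\in\{k-1,k\}$. For $c\in B^0$, let $p^c$ be the point of $L$ of type $(a,c)$. Every pair in $B^0\times B^0$ is a type. Let $P^0$ be the set of points of $P$ with these types.

Call $u,w\in P^0$ {\em transverse} if $u_1\neq w_1$ and $u_2\neq w_2$. In that case the rule $z_1\mapsto z_2$, for $z\in\ol{uw}$, defines a permutation $\sigma(u,w)=\sigma(w,u)$ of $B$. If $x,y\in X$ and $x_i,y_i$ are distinct points of $B^0$ for $i=1,2,3$, then
\begin{equation}\label{cocycle}
\sigma(x_{13},y_{13})=\sigma(x_{23},y_{23})\,\sigma(x_{12},y_{12}),
\end{equation}
because $\sigma(x_{ij},y_{ij})$ sends $z_i$ to $z_j$ for each $z\in\ol{xy}$.

\begin{lemma}\label{test}
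Let $u,u'\in P^0$ have the same type, and suppose that $\sigma(u,b)=\sigma(u',b)$ for some $b\in B^0\setminus\{u_1,u_2\}$. Then $\sigma(u,w)=\sigma(u',w)$ for every $w\in P^0$ transverse to $u$.
\end{lemma}

\begin{proof}
Choose $t$ with $t_{12}=u$ and $t_{13}=u'$. Put $s=t_{23}$, which has type $(c,c)$ with $c=u_2$. Applying (\ref{cocycle}) to $t$ and $w$ gives
$$\sigma(u',w)=\sigma(s,w_2)\,\sigma(u,w).$$
The case $w=b$ shows that $\sigma(s,b)=1$. For general $w$, choose $r\in P^0$ of type $(b,w_2)$. Apply (\ref{cocycle}) to $s_{122},r_{112}$ and then to $s_{112},r_{122}$. We obtain
$$\sigma(c,r)\,\sigma(s,b)=\sigma(s,r)=\sigma(s,w_2)\,\sigma(c,r).$$
Thus $\sigma(s,w_2)=1$, as required.
\end{proof}

For $c,c'\in B^0$, a {\em link} from $c$ to $c'$ is a point $x$ with $x_{12}=p^c$ and $x_{13}=p^{c'}$. Links exist by Lemma \ref{glue}. Let $x$ be a link from $c$ to $c'$ and $y$ a link from $d$ to $d'$, where $c\neq d$ and $c'\neq d'$. Both $z\mapsto z_{12}$ and $z\mapsto z_{13}$ map $\ol{xy}$ bijectively onto $L$. So for $z\in\ol{xy}$ the conditions $z_2\in B^0$, $z_1=a$ and $z_3\in B^0$ are equivalent, and when they hold $z$ is a link from $z_2$ to $z_3$. Therefore $\sigma(x_{23},y_{23})$ restricts to a permutation of $B^0$, which sends $c$ to $c'$ and $d$ to $d'$.

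Let $G$ be the set of all permutations of $B^0$ obtained in this way. We have just seen that $G$ is 2-transitive, and that each of its elements can be obtained from links starting at any two prescribed points of $B^0$. The links $p^c$ show that $1\in G$.

\begin{lemma}\label{sharp}
If $g,g',g''\in G$ and $g''$ agrees with $g'g$ at two points, then $g''=g'g$.
\end{lemma}

\begin{proof}
Let the two points be $c,d$. Put $c'=g(c)$ and $c''=g'(c')$, and define $d',d''$ in the same way. Choose links $x,x',x''$ from $c$ to $c'$, from $c'$ to $c''$ and from $c$ to $c''$, and corresponding links $y,y',y''$ for $d,d',d''$, so that the pairs $(x,y)$, $(x',y')$, $(x'',y'')$ give $g,g',g''$. By Lemma \ref{glue} there are $z,w$ with
$$z_{12}=x_{23},\quad z_{23}=x'_{23},\qquad w_{12}=y_{23},\quad w_{23}=y'_{23}.$$
By (\ref{cocycle}), $\sigma(z_{13},w_{13})$ restricts to $g'g$.

Since $|B^0|\geq 5$, there is a point $b\in B^0\setminus\{a,c,c',c''\}$. Applying (\ref{cocycle}) to $x$ and $b$ gives $\sigma(x_{23},b)=\sigma(p^{c'},b)\sigma(p^c,b)^{-1}$, and there are similar formulas for $x'$ and $x''$. Hence
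$$\sigma(z_{13},b)=\sigma(x'_{23},b)\,\sigma(x_{23},b)=\sigma(p^{c''},b)\,\sigma(p^c,b)^{-1}=\sigma(x''_{23},b).$$
So Lemma \ref{test} applies to $z_{13}$ and $x''_{23}$. For the same reason it applies to $w_{13}$ and $y''_{23}$. We conclude that $\sigma(z_{13},w_{13})=\sigma(x''_{23},y''_{23})$.
\end{proof}

\begin{theorem}\label{obstruction}
Let $X$ be a $k$-design. If $W(X)\setminus I(X)$ contains a semigroup isomorphic to $\T_3^{\op}$, then $k$ or $k-1$ is a prime power.
\end{theorem}

\begin{proof}
As $3$, $4$ and $5$ are prime powers, we may assume that $k\geq 6$. By 2-transitivity and Lemma \ref{sharp}, $G$ is closed under composition and is therefore a group. Taking $g=g'=1$ in that lemma shows that $G$ is sharply 2-transitive on $B^0$. The degree of a finite sharply 2-transitive group is a prime power \cite[Section 7.6]{DM}.
\end{proof}

\section{Simple Rigid Designs and Their Extensions}

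In this section and the next, $k$ or $k-1$ is a prime power. In the {\em affine case}, $k=q\geq 3$ is a prime power. In the {\em projective case}, $k$ is not a prime power and $k=q+1$, so that $q\geq 5$.

Call a $k$-design {\em simple} if every morphism from it to a $k$-design is constant or injective, and {\em rigid} if its only automorphism is the identity. We begin by constructing many designs with both properties.

Let $T=(\F_{q^2})^m$ and $\beta=|T|$. In the affine case, start with the affine space $AG(2m,q)$ on $T$ and put $K=\emptyset$. In the projective case, start with the projective space $PG(2m,q)$ on $K\cup T$, where $K$ is the hyperplane at infinity. Call the affine $\F_{q^2}$-lines of $T$ {\em cells}. A cell has $Q=q^2$ points, and two points of $T$ lie in a unique cell. For each block $B\not\subseteq K$, the set $B\cap T$ lies in a unique cell $C$.

Choose a permutation $\pi_C$ of each cell $C$, and replace each such block $B$ by $\pi_C(B\cap T)\cup(B\cap K)$. The new blocks attached to $C$ cover the same pairs as the old ones, so the result is a $k$-design on $K\cup T$. We call it a {\em scrambled space}. It has $K$ as a subsystem, and in the projective case $K$ meets every block.

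\begin{lemma}\label{random}
For all large $m$ there are at least $\beta^2+1$ pairwise non-isomorphic simple rigid scrambled spaces.
\end{lemma}

\begin{proof}
Choose the $\pi_C$ independently and uniformly at random. Let $S$ be the resulting design and $v=|S|$. Note that $|K|\leq v/5$. Given distinct points $x,y,z$ of a cell $C$, some choices of $\pi_C$ put $z$ on $\ol{xy}$ and some do not.

Order the cells linearly. Say that an event {\em constrains} $C$ if, for any choice of the permutations of the earlier cells, some choice of $\pi_C$ is incompatible with the event. An event that constrains $N$ cells has probability at most $(1-1/Q!)^N$. Consequently, a union of at most $(v+1)^v$ events, each constraining at least $v^2/(25Q^2)$ cells, has probability $e^{-\Omega(v^2)}$ as $m\to\infty$. We use this three times.

{\em Simplicity.} Suppose that a morphism from $S$ to a $k$-design is neither constant nor injective. After numbering its values, it is a partial map $f:S\to\{1,\ldots,v\}$. By Lemma \ref{basic}, $f$ has $u\geq k$ nonempty fibres of a common size $d\geq 2$, and $v-ud\leq v/(k-1)$. Fix a partial map $f$ with these properties, and consider the event that it is a morphism onto some $k$-design.

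There are $u(u-1)d^2$ ordered pairs of points with distinct values, but only $u(u-1)$ ordered pairs of distinct values. The difference is
$$u(u-1)(d^2-1)\geq\frac34\Bigl(1-\frac1k\Bigr)\Bigl(1-\frac1{k-1}\Bigr)^2v^2.$$
This is at least $v^2/8$, and at least $2v^2/5$ in the projective case. In the projective case, at most $9v^2/25$ ordered pairs meet $K$. List the ordered pairs in $T$ that have distinct values, cell by cell. In both cases, at least $v^2/25$ of them repeat the values of an earlier pair. These lie in at least $v^2/(25Q^2)$ cells.

Let $C$ be one of these cells, with $(x,y)$ in $C$ repeating the values of $(x',y')$. If $f$ is not injective on $C$, then $C$ has three points on which $f$ is neither constant nor injective, and these must not lie on a block. If $f$ is injective on $C$, then $(x',y')$ lies in an earlier cell, whose permutation determines the $k$-set $f(\ol{x'y'})$. As $Q>k$, some point of $C$ has its value outside this set, and that point must not lie on $\ol{xy}$. Either way $C$ is constrained.

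{\em Rigidity.} Suppose that an automorphism $\alpha$ moves a point $x_0$. A block through $x_0$ with two fixed points is invariant, and so contains $\alpha(x_0)$. Hence $\alpha$ has at most $v/(k-1)+k$ fixed points. Fix a permutation $\alpha$ of the points that satisfies this bound, and consider the event that it is an automorphism. For large $m$, the set $U=\{x\in T\mid\alpha(x)\in T\setminus\{x\}\}$ has at least $v-2|K|-v/(k-1)-k\geq v/3$ elements.

For distinct $x,y\in U$, consider the cell through $x,y$ and the cell through $\alpha(x),\alpha(y)$. They coincide only if $y$ is in the cell through $x,\alpha(x)$. So for large $m$ they differ for at least $v^2/10$ ordered pairs $(x,y)$. When they differ the later cell is constrained, because each of $\ol{xy}$ and $\ol{\alpha(x)\alpha(y)}$ determines the other. A cell arises from at most $2Q^2$ pairs. Thus at least $v^2/(20Q^2)$ cells are constrained.

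{\em Isomorphism.} The event that $S$ equals a given design constrains all the cells, of which there are $\beta(\beta-1)/(Q(Q-1))$. So each isomorphism class has probability $e^{-\Omega(v^2)}$.

Since $S$ is simple and rigid with probability tending to 1, the lemma follows.
\end{proof}

To form products of designs we use coordinates, following \cite{GW,Quack}. In the affine case, an {\em algebra} is a finite set $U$ with binary operations, written $(1-\lambda)x+\lambda y$ for $\lambda\in\F_q$, in which any two elements lie in a subalgebra that is an affine space over $\F_q$. Its design $[U]$ has the elements of $U$ as points, and the subalgebras generated by two distinct points as blocks.

In the projective case, an {\em algebra} is a finite set $U$ with a zero, an addition and multiplications by scalars from $\F_q$, in which any two elements lie in a subalgebra that is a vector space. The points and blocks of $[U]$ are given by the subalgebras that are vector spaces of dimension 1 and 2.

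In both cases, algebras are closed under subalgebras and finite products. By Proposition \ref{crit}, a homomorphism $h$ induces a morphism $[h]$. In the projective case $[h]$ is undefined at the points that $h$ sends to $0$. Clearly $[h'h]=[h'][h]$.

\begin{lemma}\label{coord}
Every $k$-design is the design of an algebra. Moreover, let $\rho:D\to[U]$ be a surjective morphism of $k$-designs. In the affine case assume that $Z(\rho)=\emptyset$. In the projective case assume that $Z(\rho)$ meets every block on which $\rho$ is constant. Then $D=[\wh D]$ and $\rho=[\wh\rho]$ for some algebra $\wh D$ and surjective homomorphism $\wh\rho:\wh D\to U$.
\end{lemma}

\begin{proof}
In the affine case, make each block of $D$ into an affine line. Any choices give an algebra. For the second statement, pull back the structure from $U$ on each block on which $\rho$ is injective.

In the projective case, let $\wh D=\{0\}\cup(D\times\F_q^*)$, with scalars acting on the second factor. For each block $B$, identify $\wh B=\{0\}\cup(B\times\F_q^*)$ with $\F_q^2$ by a bijection that commutes with scalars. The resulting additions agree where they overlap, so any choices give an algebra.

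For the second statement, choose a generator $\wh a$ of each point $a\in[U]$. Put $\wh\rho(x,\lambda)=\lambda\wh a$ if $\rho(x)=a$, and let $\wh\rho$ be $0$ elsewhere. If $\rho$ is injective on $B$, pull back the vector space structure along $\wh\rho$. If $\rho$ has exactly one value on $B$, then $B$ consists of a point $z\in Z(\rho)$ and $q$ other points $x_t$, which we index by $t\in\F_q$. Identify $(z,\lambda)$ with $(0,\lambda)$ and $(x_t,\lambda)$ with $(\lambda,\lambda t)$. On blocks inside $Z(\rho)$, choose arbitrarily. Then $\wh\rho$ is linear on every $\wh B$.
\end{proof}

\begin{proposition}\label{gadget}
There are algebras $\wh A$ and $\wh D$, with $k$-designs $A$ and $D$, and a surjective homomorphism $\wh\rho:\wh D\to\wh A\times\wh A$, with the following properties. Here $Y=[\wh A\times\wh A]$, $\rho=[\wh\rho]$ and $S_a=\rho^{-w}(a)$ for $a\in Y$.
\begin{itemize}
\item[(i)] $A$ is simple. Each $S_a$ is simple and rigid, and has more than $k$ points.
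\item[(ii)] No subsystem of $D$ is isomorphic to $A$, and the only one isomorphic to $S_a$ is $S_a$.
\item[(iii)] In the projective case, $|Z(\rho)|\geq 2$ and no proper subsystem of $A$ meets every block of $A$.
\end{itemize}
The design $D$ can be taken arbitrarily large.
\end{proposition}

\begin{proof}
Let $m$ be large. In the affine case, let $A$ be one of the designs of Lemma \ref{random}.

In the projective case, let $A$ be the Hermitian unital, which is a $k$-design on $q^3+1$ points. By Lemma \ref{basic}(i), a proper subsystem has at most $q^2$ points, whereas a subsystem not contained in a block has at least $q^2+q+1$. So proper subsystems have at most $k<q^2$ points, and none of them meets every block. If $f$ is a nonconstant morphism from $A$ to a $k$-design, then each $f^{-w}(y)$ has at most $k$ points. For a block $B$ of the image, $f^{-w}(B)$ therefore has at most $k^2<q^3+1$ points, and hence at most $k$. By Lemma \ref{basic}(ii), $f$ is injective. Thus $A$ is simple.

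In both cases choose $\wh A$ by Lemma \ref{coord}. Then $|Y|\leq\beta^2$. Let $D$ have point set $K\cup(Y\times T)$, so that $|D|\leq\beta^3$. On the sets $S_a=K\cup(\{a\}\times T)$ place pairwise non-isomorphic designs from Lemma \ref{random}, different in the affine case from $A$. They all have the same blocks inside $K$.

For each block $B$ of $Y$, place on $B\times T$ a transversal design with groups $\{a\}\times T$. To do so, identify $T$ with $\F_\beta$, choose distinct $c_a\in\F_\beta$ for $a\in B$, and take the blocks
$$\{(a,\theta_{B,a}(s+tc_a))\mid a\in B\},\qquad s,t\in\F_\beta,$$
where the $\theta_{B,a}$ are independent uniformly random permutations of $T$. Now $D$ is a $k$-design. The projection $\rho$ to $Y$, undefined on $K$, satisfies the hypotheses of Lemma \ref{coord}. This gives $\wh D$, $\wh\rho$, (i) and (iii).

Let $R$ be $A$ or one of the $S_a$, and let $j:R\to D$ be an injective morphism. As $R$ is simple, $\rho j$ is constant or injective. Suppose first that it is constant, so that $j(R)\subseteq S_b$ for some $b$. If $|R|=|S_b|$, then $R\cong S_b$, and so $R=S_b=j(R)$. The only other possibility is that $R$ is the unital. As $K$ meets every block of $S_b$, it then follows from (iii) that $j(R)\subseteq K$. But this makes $j(R)$ a projective space, whose hyperplanes contradict (iii).

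It remains to choose the $\theta_{B,a}$ so that $\rho j$ is never injective. Fix a map $j:R\to Y\times T$ such that $\rho j$ is an injective morphism. Distinct blocks of $R$ are sent to transversals over distinct blocks of $Y$. These transversals are blocks of $D$ independently, each with probability $\beta^{2-k}\leq\beta^{-1}$. Since $|R|-1\geq 4k(k-1)$, including for the unital when $q\geq 5$, the design $R$ has at least $4|R|$ blocks. So the expected number of such $j$ that are morphisms is at most $\beta^{3|R|}\beta^{-4|R|}\leq\beta^{-3}$. There are at most $\beta^2+1$ choices of $R$, and so with positive probability there is no such morphism.
\end{proof}

\section{The Design of a Directed Graph}

We keep the notation of Proposition \ref{gadget}. A {\em digraph} $\Gamma=(V,E)$ has $V\neq\emptyset$, and $E$ is a set of ordered pairs of distinct vertices. Define the algebra
$$\wh X_\Gamma=\{((a_i)_{i\in V},(d_e)_{e\in E})\in\wh A^V\times\wh D^E\mid\wh\rho(d_e)=(a_i,a_j)\text{ for all }e=(i,j)\in E\}$$
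and the $k$-design $X_\Gamma=[\wh X_\Gamma]$. The coordinates induce morphisms $\pi_i:X_\Gamma\to A$ and $p_e:X_\Gamma\to D$. Since $\wh\rho$ is surjective, the vertex coordinates can be prescribed arbitrarily. Thus these morphisms are surjective, and the $\pi_i$ are distinct. We show that the edges of $\Gamma$ can be recovered from $X_\Gamma$.

\begin{lemma}\label{noedges}
If $E=\emptyset$, then every morphism $f:X_\Gamma\to D$ is constant.
\end{lemma}

\begin{proof}
We have $\wh X_\Gamma=\wh A^V$. By Proposition \ref{gadget}, $f$ is constant on every subsystem isomorphic to $A$.

In the affine case we may choose a point $o$ at which $f$ is defined. The axes through $o$, obtained by varying one coordinate, are copies of $A$. So $f$ has only the value $f(o)$ on them. Any point $x$ lies in the product of the subalgebras generated by $\{o_i,x_i\}$. This product is an affine space spanned by points of the axes. Since $q\geq 3$, the subsystems of an affine space are its affine subspaces. Thus the axes generate $X_\Gamma$, and $f$ is constant.

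In the projective case, let the axis $A_i\cong A$ consist of the points at which all coordinates other than the $i$th are zero. Again the axes generate $X_\Gamma$. If $f$ is not constant, it therefore has distinct values $y$ and $y'$ on two axes $A_i$ and $A_j$. By Proposition \ref{gadget}(iii), some block $L$ of $A_i$ misses $Z(f)$, so that $f=y$ on $L$. Choose $x'\in A_j$ with $f(x')=y'$. Then $L$ and $x'$ span a projective plane.

Take two blocks joining $x'$ to $L$. Each maps onto $\ol{yy'}$, so we can choose a point on each with the same value $y''\notin\{y,y'\}$. On the block joining these two points, $f$ has only the value $y''$. But that block meets $L$, a contradiction.
\end{proof}

\begin{proposition}\label{edges}
Every nonconstant morphism $f:X_\Gamma\to D$ is $p_e$ for some $e\in E$.
\end{proposition}

\begin{proof}
We use induction on $|E|$, starting from Lemma \ref{noedges}. Fix an edge $e=(i,j)$. Write $X=X_\Gamma$, $X'=X_{\Gamma-e}$ and $p=p_e$. Let $g:X\to X'$ be the surjective morphism that forgets $d_e$, and let $r:X'\to Y$ be induced by $(a_i,a_j)$. Then $\rho p=rg$.

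For $s\in X'$ put $X_s=g^{-w}(s)$. Call $s$ {\em ordinary} if $r(s)\neq\bot$, which is always so in the affine case. The union $O$ of the sets $g^{-1}(s)$ with $s$ ordinary is the complement of the proper subsystem $Z(\rho p)$. So $O$ generates $X$.

If $s$ is ordinary, then $p$ maps $X_s$ isomorphically onto $S_{r(s)}$. In the projective case this holds because $d_e$ determines a nonzero multiple of $(a_i,a_j)$ or zero, and hence determines the multiple of a generator of $s$ that accompanies it. By simplicity, $f$ is constant or injective on $X_s$. If it is injective, then $f=p$ on $X_s$, by Proposition \ref{gadget}(ii) and rigidity. This leaves two cases.

{\bf Case 1}: $f=p$ on $X_s$ for some ordinary $s$.

In the projective case, $f=p$ is injective on $Z(g)$, which is a copy of $Z(\rho)$ lying in every $X_{s'}$. Thus $f$ is constant on no $X_{s'}$. It follows that $f=p$ on $O$, and Lemma \ref{agree} gives $f=p$.

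In the affine case, let $N$ be the set of $s'\in X'$ such that $f$ is constant on $X_{s'}$. Let $s',s''\in N$ be distinct, and let $t$ be a third point of $\ol{s's''}$. Every point of $X_t$ lies on a block that meets $X_{s'}$ and $X_{s''}$. So $f(X_t)$ lies in a subsystem generated by at most two points, and has at most $k<|X_t|$ elements. Hence $t\in N$. Thus $N$ is a subsystem, and $s\notin N$. Since $f=p$ outside $g^{-1}(N)$, Lemma \ref{agree} again gives $f=p$.

{\bf Case 2}: $f$ is constant on $X_s$ for every ordinary $s$.

If $f$ had a value on $Z(g)$, it would have no other value on $O$ and would be constant. So $Z(g)\subseteq Z(f)$. In the projective case, any two points of a fibre $g^{-1}(s)$ lie on a block that meets $Z(g)$. Thus in both cases $f$ is constant on $X_s$ for every $s\in X'$.

Let $\bar f(s)$ be the value of $f$ on $X_s$, or $\bot$ if there is none. For a subsystem $F$ of $D$ we have
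$$\bar f^{-w}(F)=\{s\mid X_s\subseteq f^{-w}(F)\}.$$
This is a subsystem of $X'$, because if $t$ is a third point of $\ol{ss'}$, then each point of $g^{-1}(t)$ lies on a block meeting $g^{-1}(s)$ and $g^{-1}(s')$. So $\bar f$ is a morphism with the same values as $f$. By induction, $\bar fg=p_{e'}$ for some edge $e'$. Therefore $f(x)\in\{p_{e'}(x),\bot\}$ for all $x$.

Suppose that $f(x)=\bot\neq p_{e'}(x)$. Choose $z$ at which $f$ has a value different from $p_{e'}(x)$. Then $p_{e'}$ is injective on $\ol{xz}$. But $f$, and therefore $p_{e'}$, has the value $f(z)$ at $k-1\geq 2$ points of that block. This contradiction shows that $f=p_{e'}$.
\end{proof}

A homomorphism of digraphs $\varphi:\Gamma'\to\Gamma$ induces a morphism $\varphi^*:X_\Gamma\to X_{\Gamma'}$ by the rule $((a_i),(d_e))\mapsto((a_{\varphi(i)}),(d_{\varphi(e)}))$. We have $(\varphi\psi)^*=\psi^*\varphi^*$.

\begin{theorem}\label{full}
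Let $\Gamma'$ be weakly connected, with at least one edge. Then $\varphi\mapsto\varphi^*$ is a bijection from the homomorphisms $\Gamma'\to\Gamma$ to the nonconstant morphisms $X_\Gamma\to X_{\Gamma'}$.
\end{theorem}

\begin{proof}
Since $\pi_i\varphi^*=\pi_{\varphi(i)}$, the morphisms $\varphi^*$ are nonconstant and distinct. Let $h:X_\Gamma\to X_{\Gamma'}$ be a nonconstant morphism. Note that an element of $\wh X_{\Gamma'}$ is determined by its edge coordinates.

We first show that some $p_eh$ is nonconstant. This is clear in the affine case. In the projective case, suppose that all $p_eh$ are constant. Then each edge coordinate of the image of $h$ is confined to a one-dimensional subalgebra. So the image lies in $[U]$ for a subalgebra $U$ that is a vector space. Choose a linear map from $U$ to a two-dimensional subalgebra of $\wh D$ that sends two values of $h$ to distinct points. Composing gives a nonconstant morphism from $X_\Gamma$ into a block of $D$. This contradicts Proposition \ref{edges}, since the morphisms listed there are surjective.

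If $p_eh$ is nonconstant and $e=(i,j)$, then $p_eh=p_{e'}$ for an edge $e'=(i',j')$ of $\Gamma$. Applying $\rho$ and the two projections gives $\pi_ih=\pi_{i'}$ and $\pi_jh=\pi_{j'}$. So $p_{e_1}h$ is nonconstant for every edge $e_1$ that shares a vertex with $e$, and by connectivity for every edge of $\Gamma'$. The equations $\pi_ih=\pi_{\varphi(i)}$ now define a homomorphism $\varphi:\Gamma'\to\Gamma$, and $p_eh=p_e\varphi^*$ for all $e$. In the affine case it follows that $h=\varphi^*$.

In the projective case, call a point of $X_\Gamma$ {\em general} if all its vertex coordinates are nonzero. Let $x$ be general, and choose generators of $h(x)$ and $\varphi^*(x)$. Their $e$-coordinates differ by a scalar $\lambda_e$. Applying $\wh\rho$ shows that their coordinates at both ends of $e$ differ by the same scalar. These coordinates are nonzero, so by connectivity all the $\lambda_e$ are equal. Thus $h(x)=\varphi^*(x)$.

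Finally, let $x$ be any point. Choose a point $z$ whose coordinate at each vertex of $\Gamma$ is not a multiple of the coordinate of $x$ at that vertex. All points of $\ol{xz}\setminus\{x\}$ are general. Since $|A|\geq 3$, there are two such points $z$ with different images under $\varphi^*$. Lemma \ref{agree} gives $h(x)=\varphi^*(x)$.
\end{proof}

\section{Wilson Monoids of Designs With a Given Block Size}

We can now combine the construction with the obstruction.

\begin{theorem}\label{main}
For $k\geq 3$, the following conditions are equivalent.
\begin{itemize}
\item[(i)] $k$ or $k-1$ is a prime power.
\item[(ii)] For every finite monoid $M$ there are infinitely many $k$-designs $X$ such that $W(X)\setminus I(X)$ is a submonoid of $W(X)$ isomorphic to $M$.
\item[(iii)] For some $k$-design $X$, the monoid $W(X)$ has a subsemigroup isomorphic to $\T_4^{\op}$.
\item[(iv)] For some $k$-design $X$, the set $W(X)\setminus I(X)$ contains a semigroup isomorphic to $\T_3^{\op}$.
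\end{itemize}
\end{theorem}

\begin{proof}
Assume (i). By the theorem of Hedrl\'{\i}n and Pultr \cite{HP}, every finite monoid is the endomorphism monoid of a finite graph without loops. So there is a digraph $\Gamma_0$ with $\mathrm{End}(\Gamma_0)\cong M^{\op}$. Form $\Gamma$ by adding a vertex $\infty$ and an edge from $\infty$ to each vertex of $\Gamma_0$.

No edge enters $\infty$, so an endomorphism $\varphi$ of $\Gamma$ maps $\Gamma_0$ into itself. If $\varphi(\infty)\neq\infty$, then an idempotent power $\varepsilon$ of $\varphi$ would send the edge $(\infty,\varepsilon(\infty))$ to a loop. Hence $\varphi$ fixes $\infty$, and $\mathrm{End}(\Gamma)\cong\mathrm{End}(\Gamma_0)$. Theorem \ref{full} now gives
$$W(X_\Gamma)\setminus I(X_\Gamma)\cong\mathrm{End}(\Gamma)^{\op}\cong M.$$
As $D$ can be taken arbitrarily large, (ii) holds.

Clearly (ii) implies (iii). Assume (iii), and embed $\T_3$ in $\T_4$ by fixing the fourth point. Each element of this copy has rank at least 2, so the ideal that it generates in $\T_4$ contains a nontrivial group. It therefore cannot correspond to an element of the aperiodic ideal $I(X)$. This proves (iv). Finally, (iv) implies (i) by Theorem \ref{obstruction}.
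\end{proof}

\begin{corollary}\label{complexity}
Let $k\geq 3$, where $k$ or $k-1$ is a prime power. For every finite monoid $M$ there is a $k$-design $X$ such that
$$W(X)c=Mc,\qquad W(X)c^*=Mc^*,$$
and $W(X)$ is regular if and only if $M$ is regular.
\end{corollary}

\begin{proof}
Take $X$ as in Theorem \ref{main}(ii). The monoid $M$ embeds in $W(X)$. The quotient map from $W(X)$ to $W(X)/I(X)\cong M\cup\{0\}$ is one-to-one on subgroups, and $M\cup\{0\}$ divides the product of $M$ with the two-element semilattice. Theorem \ref{facts} gives the two equalities.

Constant morphisms are regular. Indeed, if $f(x)=y\neq\bot$ and $f$ is constant, then $fgf=f$ for the total constant map $g$ with value $x$. If $f$ is nonconstant and $fgf=f$, then $g$ is nonconstant. The last assertion follows.
\end{proof}

The monoid $\{1,a,a^2\}$ with $a^3=a^2$ is not regular, which answers the question in \cite[Section 9]{MRS}. There are also finite monoids whose complexity and reverse complexity differ by as much as we please \cite[Chapters 7--9]{Arbib}. We therefore obtain the following.

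\begin{corollary}
There are infinitely many Steiner triple systems whose Wilson monoid is not regular. The difference $W(X)c-W(X)c^*$, for Steiner triple systems $X$, is bounded neither above nor below.
\end{corollary}

The obstruction of Section 4 depends on noninvertible morphisms, so it leaves Babai's conjecture on groups open. It also does not decide the following question.

\begin{problem}
Suppose that neither $k$ nor $k-1$ is a prime power. Is the complexity of $W(X)$ bounded as $X$ ranges over the $k$-designs?
\end{problem}

\end{document}
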